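\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Zu}{\mathbb{Z}[u]}
\newcommand{\Qu}{\mathbb{Q}[u]}

\title{Quantum Obstructions from Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of Frohman and Kania-Bartoszy\'{n}ska
for the Turaev-Viro ideal of a three-manifold with boundary.
Their obstruction to embedding follows from counting the handles of
the complement of the manifold.
\end{abstract}

\maketitle

\section{Introduction}

At the end of the 1980's Witten \cite{Wi} predicted a family of invariants of
closed $3$-manifolds, and Reshetikhin and Turaev \cite{RT} soon constructed
them. The formulas for these invariants have denominators. Nevertheless, at an
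odd prime level their values are algebraic integers (\cite{Mu}, \cite{MR}),
so one can ask what divides them.

Frohman and Kania-Bartoszy\'{n}ska \cite{FK} turned divisibility into an
obstruction to embedding. The Turaev-Viro invariants of all the closed
manifolds that contain a given manifold $M$ generate an ideal $I_r^{TV}(M)$,
which is the whole ring if $M$ lies in the $3$-sphere. There are infinitely
many such closed manifolds, and the difficulty is to bound the ideal by a finite
computation. Their main result \cite[Proposition 5]{FK} does this when
$\partial M$ is connected, of genus $g$. It says that
\[ I_r^{TV}(M)\subset \frac{1}{X^g}\,J_r(M\#_D-M,C), \]
where $X$ is the invariant of $S^1\times S^2$, and $J_r$ is generated by the
normalized coordinates of a single vector, the quantum invariant of the disk
sum of $M$ with $-M$.

Their argument extends the chain mail of Roberts \cite{R}. A surgery diagram for
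$\partial M\times S^1$ is turned into one for the double of the handlebody $C$.
Morse functions on $M$ and on its complement give diagrams for two disk sums.
These are woven into the first diagram along two surfaces in $S^3$, both are
expanded in bases, and the denominators are canceled in the combined picture.
We know of no other proof of the estimate. Later work is mostly about
the companion ideal $I_r(M)$ and its $SO(3)$ version (\cite{BD}, \cite{G},
\cite{GM}, \cite{Q}). In particular, Gilmer and Masbaum obtain finitely many
generators for the latter by constructing bases of integral lattices in TQFT.

In this paper we prove the estimate, for the same $C$ and the same power of
$X$, without constructing any of those diagrams. The idea is to expand only the
side that belongs to $M$. What remains is the double of the complement $N$
of $M$, with a skein in it. The double bounds $N\times I$. Each $1$-handle of
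$N\times I$ supplies a factor of $X$, each $2$-handle costs one, and the Euler
characteristic says that there are $g$ more of the first kind than of the second.

The ingredients have a history. Canceling denominators by the Turaev-Wenzl
identity is the mechanism of \cite{FK} as well. The count of powers of $X$ for a
$4$-manifold built from handles of index at most two appears, over a localized
ring and with no skein present, in Bobtcheva and Quinn \cite[Theorem 1.1]{BQ}. We
prove the version we need. The connection between Turaev-Viro invariants and
doubles is in \cite{R} and \cite{BP}. Our contribution is to reduce the
estimate to this count.

The next section recalls the standard skein theory that we take for granted, all
of which is background in \cite{FK} too. The section after it contains the
proof, which consists of one lemma and a gluing. The same lemma shows that the
bound lies in the ring of integers, with no appeal to \cite{Mu} or \cite{MR},
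and that it is a topological invariant of $M$.

\section{Projective TQFT}

All $3$-manifolds are compact, connected and oriented, and $I=[0,1]$.
The notation is that of \cite{FK}. For proofs of the facts in this section see
chapters 13 and 14 of \cite{Li}, and \cite{B}.

\subsection{Skeins}
Fix an odd prime $r$ and a primitive $8r$th root of unity $u$, and put $A=u^2$.
For $1\leq n\leq r-1$ the quantum integer
$[n]=(A^{2n}-A^{-2n})/(A^2-A^{-2})$ is a cyclotomic unit of $\Zu$. The positive
number $X$ with $X^2=\sum_{n=1}^{r-1}[n]^2$ belongs to $\Zu$.

We write $K_{r,f}(M)$ for the Kauffman bracket skein module of $M$ over $\Qu$,
modulo the fusion relation. In $S^3$ a skein $x$ is evaluated by its Kauffman
bracket $\langle x\rangle$, with $\langle\emptyset\rangle=1$. Call a skein
{\em integral} if it is a $\Zu$-linear combination of framed links. The bracket
of an integral skein is in $\Zu$.

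Let $f_c$ be the Jones-Wenzl idempotent on $c$ strands, $0\leq c\leq r-1$, and
let $e_c$ be its closure in the solid torus. Put
\[ \Omega_r=\frac{1}{X}\sum_{c=0}^{r-2}(-1)^c[c+1]\,e_c, \]
and let $\Omega_r(L)$ be the framed link $L$ with every component replaced by
$\Omega_r$. We use three facts.
\begin{enumerate}
\item[(a)] The idempotent $f_c$ is the identity tangle plus a $\Zu$-linear
combination of crossingless tangles with fewer than $c$ through strands.
(Wenzl's recursion for $f_c$ divides only by the units $[2],\dots,[c]$.)
In particular $X\Omega_r$ is integral.
\item[(b)] A diagram in $S^3$ that contains $f_{r-1}$ has bracket zero.
\item[(c)] {\em The Turaev-Wenzl identity.} Suppose a diagram in $S^3$ contains
a $0$-framed unknot carrying $\Omega_r$. If the rest of the diagram crosses its
spanning disk in exactly $c$ parallel strands carrying $f_c$, where
$1\leq c\leq r-2$, then the bracket is zero. If the rest of the diagram misses
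the disk, the unknot contributes a factor of $X$.
\end{enumerate}

\subsection{Partition Function}
Let the closed manifold $Y$ be the result of surgery on a framed link
$L\subset S^3$. Any skein $x$ in $Y$ can be moved off the surgery tori, and
\[ Z_r(Y,x)=\langle\Omega_r(L)\cup x\rangle \]
defines a linear functional on $K_{r,f}(Y)$. A different choice of $L$
multiplies this functional by a power of a root of unity $\kappa\in\Zu$. We
write $\doteq$ for equality up to such a power, which has no effect on ideals.
The Witten-Reshetikhin-Turaev invariant of $Y$ is $Z_r(Y)=Z_r(Y,\emptyset)$,
and its Turaev-Viro invariant is $Z_r(Y\#-Y)$. Both are $\doteq 1$ for $S^3$.

Now let $P$ have connected boundary of genus $n$. A {\em marking} of $P$ is a
handlebody $C$ with $\partial C=\partial P$. Surgery on some framed link
$L\subset C$ turns $C$ into $P$, keeping the boundary fixed, and one sets
\[ Z_r(P,C)=\Omega_r(L)\in K_{r,f}(C). \]
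Up to a power of $\kappa$ this does not depend on $L$ \cite{R1}.

The admissible colorings $a$ of a trivalent spine of $C$ give a basis $x_a$ of
$K_{r,f}(C)$. (For a ball the basis is the empty link, and for a solid torus it
is $e_0,\dots,e_{r-2}$.) By (a) the $x_a$ are integral. If $\bar x_b$ is the
mirror copy of $x_b$ in $-C$, then
\begin{equation}\label{orth}
Z_r(C\cup-C,\,x_a\cup\bar x_b)\doteq\delta_{ab}\,\epsilon_aX^n.
\end{equation}
Here $\epsilon_a$ is a unit of $\Zu$, since up to sign it is a product of
positive and negative powers of $[1],\dots,[r-1]$.

\subsection{Gluing}
Define the numbers $i(a)\in\Qu$ by
\begin{equation}\label{coef}
Z_r(P,C)=\frac{1}{X^n}\sum_a i(a)\,x_a.
\end{equation}
Let $Q$ be a manifold with $\partial Q=-\partial P$, and let $y$ be a skein in
$Q$. Fix a surgery diagram for $C\cup Q$. Adding the link $L\subset C$ to it
produces a diagram for $P\cup Q$. Substituting (\ref{coef}) for $\Omega_r(L)$
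gives
\begin{equation}\label{glue}
Z_r(P\cup Q,y)\doteq\frac{1}{X^n}\sum_a i(a)\,Z_r(C\cup Q,\,x_a\cup y).
\end{equation}

\section{Ideals and Doubles}

We first recall the ideals of \cite{FK} and the way they obstruct embeddings.
Then we prove the estimate. An ideal of $\Zu$ is called {\em nontrivial} when it
is not the whole ring. Let $M$ be a $3$-manifold with boundary.

\begin{definition}
As $W$ runs over the closed manifolds containing $M$, the numbers $Z_r(W)$
generate $I_r(M)$ over $\Zu$, and the numbers $Z_r(W\#-W)$ generate $I_r^{TV}(M)$.
\end{definition}

In \cite{FK} a disjoint union has the same invariant as the connected sum, so
allowing disconnected $W$ would give no new generators.

\begin{proposition}[\cite{FK}]\label{obstruct}
If $M$ embeds in $M'$ preserving orientation, then $I_r(M')\subset I_r(M)$. If
$M$ embeds in $M'$ in any way, then $I_r^{TV}(M')\subset I_r^{TV}(M)$.
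\end{proposition}

\begin{proof}
A closed manifold $W$ that contains $M'$ contains $M$, and $W\#-W$ does not
change when the orientation of $W$ is reversed.
\end{proof}

\begin{definition}
For a marked manifold $(P,C)$, let $J_r(P,C)$ be generated over $\Zu$ by the
coefficients $i(a)$ in {\rm (\ref{coef})}.
\end{definition}

The {\em double} of a $3$-manifold $N$ with boundary is
\[ 2N=\partial(N\times I)=N\cup(\partial N\times I)\cup-N. \]

\begin{lemma}\label{double}
If $\partial N$ is connected of genus $g$, and $x$ is an integral skein in $2N$,
then $Z_r(2N,x)\in X^g\,\Zu$.
\end{lemma}

\begin{proof}
Build $N$ from one $0$-handle, $n$ $1$-handles and $m$ $2$-handles. Since
$1-n+m=\chi(N)=\frac12\chi(\partial N)=1-g$, we have $n-m=g$. The $4$-manifold
$N\times I$ has the same numbers of handles. After the $1$-handles are attached
its boundary is $\#_nS^1\times S^2$, which is surgery on the $0$-framed unlink
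$U\subset S^3$ of $n$ components. Each $2$-handle changes the boundary by surgery
on one more framed knot. So $2N$ is surgery on $U\cup K$ for some framed link
$K$ of $m$ components, and
\[ Z_r(2N,x)\doteq X^{-m}\langle\Omega_r(U)\cup y\rangle,
\qquad\text{where } y=X^m\,\Omega_r(K)\cup x. \]
The skein $y$ is integral by (a). It is therefore enough to show that
$\langle\Omega_r(U)\cup L\rangle\in X^n\,\Zu$ for every framed link $L$ in the
complement of $U$.

Span $U$ by disjoint disks transverse to $L$, and induct on the total number of
points in which $L$ meets them. If there are none, the bracket is
$X^n\langle L\rangle$. Otherwise some disk is crossed by $k\geq1$ parallel
strands. Insert $f_c$ into $c=\min(k,r-1)$ adjacent ones. The resulting bracket
is zero, by (b) if $c=r-1$ and by (c) if $c=k\leq r-2$. Expand $f_c$ using (a).
This expresses $\langle\Omega_r(U)\cup L\rangle$ as a $\Zu$-linear combination
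of brackets $\langle\Omega_r(U)\cup L'\rangle$, where each $L'$ meets the disks
in fewer points than $L$ does.
\end{proof}

From now on $F=\partial M$ is connected, of genus $g$. Choose a disk $D\subset F$
and put $F'=\overline{F-D}$. The disk sum
\[ M\#_D-M=M\cup(D\times I)\cup-M \]
has boundary $(F'\times\{0,1\})\cup(\partial D\times I)$. Hence it is marked by
$C=F'\times I$, a handlebody of genus $2g$. This is the marking chosen in
\cite{FK}.

\begin{theorem}\label{main}
For every $M$ with connected boundary of genus $g$,
\[ I_r^{TV}(M)\subset\frac{1}{X^g}\,J_r(M\#_D-M,C)\subset\Zu. \]
\end{theorem}

\begin{proof}
Let $W=M\cup_FN$ be a closed manifold containing $M$. Since $W$ and $F$ are
connected, so is $N$. Put $P=M\#_D-M$ and $Q=N\#_D-N$, so that
$\partial Q=-\partial P=-\partial C$. Then
\begin{equation}\label{two}
P\cup Q=W\#-W\qquad\text{and}\qquad C\cup Q=2N.
\end{equation}
For the first equality, $M\cup_{F'}N$ is $W$ slit open along $D$, that is, $W$
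with an open ball removed. The two copies of $D\times I$ form an $S^2\times I$
joining it to its mirror image. For the second, $F'\times I$ and $D\times I$ form
an $F\times I$ joining $N$ to $-N$.

By (\ref{two}), the gluing formula (\ref{glue}) reads
\[ Z_r(W\#-W)\doteq\frac{1}{X^{2g}}\sum_a i(a)\,Z_r(2N,x_a). \]
Lemma \ref{double} says that every $Z_r(2N,x_a)$ is in $X^g\,\Zu$. This proves
the first inclusion.

For the second, glue $-C$ to $P$ instead. As in (\ref{two}) we have
$P\cup-C=2M$, so (\ref{glue}) and (\ref{orth}) give
\begin{equation}\label{ib}
Z_r(2M,\bar x_b)\doteq\epsilon_b\,i(b).
\end{equation}
By Lemma \ref{double} again, $i(b)\in X^g\,\Zu$.
\end{proof}

Together with Proposition \ref{obstruct}, the theorem gives the obstruction of
\cite{FK} in its computable form.

\begin{corollary}
If $M$ embeds in $M'$, then
\[ I_r^{TV}(M')\subset\frac{1}{X^g}\,J_r(M\#_D-M,C). \]
When the ideal on the right is nontrivial, no manifold containing $M$ embeds in
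$S^3$. \qed
\end{corollary}

In general $J_r$ depends on the marking. For the marking above, equation
(\ref{ib}) leads to a description that involves only $M$.

\begin{corollary}\label{intrinsic}
The ideal $J_r(M\#_D-M,C)$ is generated by the numbers $Z_r(2M,L)$, where $L$ runs
over the framed links in $F\times I\subset2M$. In particular it is a topological
invariant of $M$.
\end{corollary}

\begin{proof}
Each $\bar x_b$ is an integral skein in $F\times I$, so by (\ref{ib}) each $i(b)$
is in the ideal these numbers generate. Conversely, push a link
$L\subset F\times I$ off $D\times I$ into $-C$, and write $L=\sum_bt_b\bar x_b$.
By (\ref{orth}),
\[ Z_r(2C,\,x_b\cup L)\doteq t_b\,\epsilon_bX^{2g}. \]
Lemma \ref{double}, applied to $C$, shows that $t_b\in\Zu$. Hence by (\ref{ib})
the number $Z_r(2M,L)$ is a $\Zu$-linear combination of the $i(b)$.
\end{proof}

We end with an example in which the estimate is exact. Let $M=Y\#H$, where $Y$ is
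closed and $H$ is a handlebody of genus $g$. Then $2M=Y\#-Y\#2H$, and a split
surgery diagram gives
\[ Z_r(2M,L)\doteq Z_r(Y\#-Y)\,Z_r(2H,L) \]
for every $L\subset F\times I$. The last factor is divisible by $X^g$, and it is
$\doteq X^g$ when $L$ is empty. By Corollary \ref{intrinsic}, the bound in Theorem
\ref{main} is the principal ideal generated by $Z_r(Y\#-Y)$. Since $M$ embeds in
$Y$, this generator lies in $I_r^{TV}(M)$, and the two ideals are equal.

\end{document}
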